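\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand\R{\mathbb R}\newcommand\Z{\mathbb Z}\newcommand\C{\mathbb C}\newcommand\E{\mathbb E}
\newcommand\calB{\mathcal B}\newcommand\calC{\mathcal C}\newcommand\calE{\mathcal E}
\newcommand\calG{\mathcal G}\newcommand\calH{\mathcal H}\newcommand\calK{\mathcal K}
\newcommand\calL{\mathcal L}\newcommand\calM{\mathcal M}\newcommand\calN{\mathcal N}
\newcommand\calP{\mathcal P}\newcommand\calW{\mathcal W}
\newcommand\eps{\varepsilon}\newcommand\LL{\mathbin{\llcorner}}
\newcommand\fr{\mathrm{fr}}\newcommand\gl{\mathrm{gl}}\newcommand\pl{\mathrm{pl}}\newcommand\rel{\mathrm{rel}}
\DeclareMathOperator\curl{curl}\DeclareMathOperator\sym{sym}\DeclareMathOperator\dist{dist}
\DeclareMathOperator\diam{diam}\DeclareMathOperator\rad{rad}\DeclareMathOperator\supp{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
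\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\LARGE The line-tension limit of a three-dimensional\\[1mm] discrete crystal with arbitrary slip systems}\\[5mm]
Claude. Autonomous unpublished manuscript\\[5mm]
\begin{minipage}[c]{0.8\textwidth}
We determine the $\Gamma$-limit, in the line-tension scaling, of the lattice model for dislocations of Conti, Garroni and Ortiz, for every set of slip systems and without any diluteness assumption. On a convex domain the limit is the sum of the linear elastic energy and of the relaxation of the classical line tension over networks of glide loops. The admissible loops are described by explicit subgroups of the lattice of Burgers vectors. An algebraic criterion, necessary and sufficient, decides whether the limit is the one known for complete slip systems. When it fails, new conservation laws constrain the dislocation lines, and junctions that obey Frank's rule can have infinite energy.
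\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

A dislocation in a crystal with lattice spacing $\eps$ stores an elastic energy of order $\eps^2\log\frac1\eps$ per unit length. At this order the energy is expected to reduce to a line tension, and $\Gamma$-convergence makes this precise. The reduction is known without separation assumptions for point dislocations in two dimensions \cite{DGP,Gin}, and for lines that lie in a single prescribed plane \cite{GM,CGMu}. In three dimensions it was obtained from semidiscrete models in \cite{CGO15,GMS,CGMar} for \emph{dilute} dislocations, that is, for polygons whose side lengths, angles and mutual distances are at least $\eps^{o(1)}$. The limiting density is the relaxation $\psi_\C^\rel$ \cite{CGMas} of the energy $\psi_\C$ of a straight dislocation.

Conti, Garroni and Ortiz \cite[Theorem~5.2]{CGO} derived the same limit from a lattice model, based on \cite{AO}, in which every atomic bond can slip on the slip systems whose planes it crosses. Besides diluteness, they assume that the slip systems are \emph{complete}: the lattice $\calB$ of Burgers vectors has a basis whose elements can each glide on two different planes. This excludes, for example, a hexagonal lattice that slips only on its basal planes, or only on its prismatic planes. Both hypotheses are listed in \cite{CGO} among the limitations of the theory. Restrictions to slip planes have been studied in continuum plasticity, see for instance \cite{AD}, but we know of no line-tension limit for general slip-deficient crystals.

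Our main result, Theorem~\ref{thm:main}, removes both hypotheses. To each plane $P$ we associate the group $\calB^P$ of the slips that the lattice allows across $P$. A \emph{glide network} is a finite sum of planar loops, each with Burgers vector in the group of its plane. For any set of slip systems, the rescaled energies $\Gamma$-converge to
\[
 \int_\Omega\frac12\C\eta\cdot\eta\,dx+\Psi^\gl(\mu),
\]
where $\eta$ is the curl-free elastic strain, $\mu$ is the dislocation measure, and $\Psi^\gl$ is the relaxation of $\int\psi_\C\,d\calH^1$ over glide networks. Proposition~\ref{prop:psi} characterizes the measures of finite energy. It also shows that $\Psi^\gl$ is the functional of \cite{CGO} if and only if an explicit subgroup $\calB^\fr$ is all of $\calB$. This holds for complete slip systems and for prismatic slip, and it fails for basal slip. In general $\Psi^\gl$ is not the integral of a function of the Burgers vector and the tangent (Example~\ref{ex}).

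The difficulty lies in the lower bound, where an arbitrary lattice configuration has to be replaced by an exact glide network with no more energy. There are four steps.
\begin{enumerate}
\item We bound a concave power of the Burgers vectors after coarse graining on random grids. Such grids come from the deformation theorem \cite{Fed} and were used for vortices in \cite{ABO}. Concave costs are familiar from branched transport \cite{Xia}. Here they compensate for the degeneracy of the energy on rotations.
\item We split the coarse plastic slip into contributions of individual planes. This is done modulo a large integer, by an argument related to the periodic decompositions of Kari and Szabados \cite{KS}.
\item We select a scale at which the lines are mostly straight and carry no more than the average energy. The idea of a good scale is from \cite{CGMu}. We obtain straightness from the theorem of Jones and Okikiolu \cite{Jon,Oki}.
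\item We cut out the remaining parts by balls, in the spirit of \cite{Jer,San}, and move the planes so that approximate incidences become exact. This uses shifted dyadic cubes as in \cite{Aro}, and an elementary analogue of the proximity bounds for linear systems of bounded treedepth \cite{CEPVW}.
\end{enumerate}

Some limitations remain. The lattice is a Bravais lattice and the energy is harmonic, as in \cite{CGO}. The domain is convex, unless $\calB^\fr=\calB$. We give no cell formula for $\Psi^\gl$ when $\calB^\fr\ne\calB$. If the energy does not control all bonds, we need the counting condition (D) below, which all dilute configurations satisfy.

Section~\ref{sec:model} describes the model and the limiting energy. Section~\ref{sec:coarse} contains the coarse-graining estimate and Section~\ref{sec:planes} the decomposition into planes. The $\Gamma$-convergence result is stated and proved in Section~\ref{sec:gamma}. Two auxiliary lemmas are in the appendix.

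\section{The discrete model}\label{sec:model}

We write $\Lambda=\log\frac1\eps$. The constants $c,C>0$ may change from line to line and never depend on $\eps$.

\subsection{Kinematics and energy}
We recall the model of \cite[Section~2]{CGO}. Fix a Bravais lattice $\calL\subset\R^3$, a finite set of bonds $\calN=-\calN\subset\calL\setminus\{0\}$ and a finite cluster $\calC\subset\calL$. We assume that a unit cell $T_*=\sum_i[0,1]a_i$ has a periodic conforming triangulation with vertices in $\calC$ and edges in $\calN$. In particular the basis vectors $a_1,a_2,a_3$ belong to $\calN$.

A \emph{strain} on $\Omega$ assigns a vector $\xi(x,h)=-\xi(x+\eps h,-h)$ to each bond $(x,h)\in\eps\calL\times\calN$ with both ends in $\Omega$. Examples are $d_\eps u(x,h)=(u(x+\eps h)-u(x))/\eps$ and, for a matrix $A$, $\xi^A(x,h)=Ah$. The interpolation $L\xi$ equals, on each simplex, the matrix $A$ that minimizes the sum of $|Ah-\xi(x,h)|^2$ over the edges.

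The cluster energy $E_\calC$ is a quadratic form on the strains of $\calC$. It is unchanged by adding $\xi^S$ with $S$ skew-symmetric, and
\begin{equation}\label{eq:coerc}
 E_\calC[\xi]\ge c\min_{S=-S^T}\sum|\xi(x,h)-Sh|^2,
\end{equation}
where the sum is over the bonds that join two vertices of $T_*$. The energy is
\[
 E_\eps[\xi,\Omega]=\sum_{x\in\eps\calL,\ x+\eps\calC\subset\Omega}\eps^3E_\calC[\xi(x+\eps\,\cdot,\cdot)].
\]
The elastic constants are defined by $W(A)=\frac12\C A\cdot A=E_\calC[\xi^A]/|T_*|$. For symmetric $\sigma$ we set $W^*(\sigma)=\frac12\C^{-1}\sigma\cdot\sigma$.

The slip systems are finitely many pairs $(b_l,m_l)\in\calL\times\calL^*$ of nonzero orthogonal vectors. Let $\calB$ be the group generated by all the $b_l$, and $\calB_h$ the group generated by those with $m_l\cdot h\ne0$. Definition~2.10 of \cite{CGO} says that a plastic strain is a strain with $\xi^\pl(x,h)\in\calB_h$ on every bond. A \emph{configuration} is a strain of the form $\xi=d_\eps u-\xi^\pl$. Its circulation, the sum of $\xi$ along a closed path, lies in $\calB$.

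For each $h\in\calN$ fix a path from $0$ to $h$ with steps $\pm a_i$, using a single step for $h=\pm a_i$ and the reversed path for $-h$. Let $\hat\xi(x,h)$ be the sum of $\xi$ along the corresponding path from $x$ to $x+\eps h$. The bond is \emph{defective} if $\hat\xi(x,h)\ne\xi(x,h)$. We consider sequences of configurations such that
\begin{equation}\tag{D}
 \text{every $U\subset\subset\Omega$ contains at most $\eps^{-1-o(1)}$ defective bonds.}
\end{equation}

\begin{remark}
Suppose that the sum in \eqref{eq:coerc} can be enlarged to contain a translate of every bond. Then (D) follows from $E_\eps\le C\eps^2\Lambda$, because each defective bond forces an energy of at least $c\eps^3$ nearby. For general $E_\calC$, the dilute configurations of \cite{CGO} satisfy (D) by \cite[Lemma~2.21 and Remark~2.24]{CGO}. The role of (D) is to make every bond relevant: the model allows $E_\calC$ to ignore a bond, and the constraint on its slip is then void.
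\end{remark}

\subsection{Slip groups and glide networks}
Let $H\subset\calN$ contain one bond from each line spanned by a bond. Let $\calP$ be the finite set of planes spanned by two elements of $H$, with unit normals $n_P$. For a line or plane $V$ through the origin set
\[
 \calB^V=\bigcap_{h\in H\setminus V}\calB_h,\qquad \calB^\fr=\sum_{h\in H}\calB^{\R h}.
\]
Then $\calB^V\subset\calB^\fr$ unless $V\in\calP$. A set $\Pi\subset\calP$ is \emph{coaxial} if its planes contain a common line.

\begin{lemma}\label{lem:direct}
If $\Pi$ is coaxial, $g^P\in\calB^P$ and $\sum_{P\in\Pi}g^P\in\calB^\fr$, then every $g^P$ is in $\calB^\fr$.
\end{lemma}
\begin{proof}
Write $\sum g^P=\sum_hc_h$ with $c_h\in\calB^{\R h}$. If $h\in P\in\Pi$ then $c_h\in\calB^P$. Subtracting it from $g^P$, we may assume that $c_h=0$ for all such $h$. Let $V$ be a common line, $P\in\Pi$ and $h\in H\setminus V$. If $h\notin P$, then $g^P\in\calB_h$ by definition. If $h\in P$, then $h$ lies in no other plane of $\Pi$. All other terms of the identity are then in $\calB_h$, and so is $g^P$. Hence $g^P\in\calB^V\subset\calB^\fr$.
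\end{proof}

We denote by $\calM^1_\calB(\Omega)$ the set of finite divergence-free measures $\theta\otimes t\,\calH^1\LL\gamma$, with $\gamma$ rectifiable, $t$ its tangent and $\theta\in\calB$. A \emph{chain} is a finite sum of measures $\theta\otimes t\,\calH^1\LL I$ on segments $I$. It is a \emph{cycle} in $U$ if it is divergence free there. For a planar polygon $S$ with normal $n$ we write $b\otimes\partial S=\curl(b\otimes n\,\calH^2\LL S)$. By coning, a cycle of mass $m$ and diameter $d$ is the curl of a measure of mass at most $dm$.

\begin{definition}
A glide network is a finite sum $\sum_ib_i\otimes\partial S_i$, where each $S_i$ is a polygon parallel to some plane $P_i$ and $b_i\in\calB^{P_i}$.
\end{definition}

\begin{lemma}\label{lem:recog}
Let $U$ be bounded, open and convex, and let $\nu=\nu^\fr+\sum_s\nu^s$ be a cycle in $U$. Assume that the chain $\nu^\fr$ has multiplicities in $\calB^\fr$. Assume that each chain $\nu^s$ lies in a plane parallel to some $P\in\calP$, has multiplicities in $\calB^P$, and has boundary coefficients in $\calB^\fr$ at all points of $U$. Then $\nu$ agrees in $U$ with a glide network.
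\end{lemma}
\begin{proof}
Close $\nu^s$ by joining its boundary points, within its plane, to a distant point. From points outside $U$ this can be done outside $U$, by convexity. The paths that start in $U$ have multiplicities in $\calB^\fr$, and we subtract them from $\nu^\fr$. Now $\nu^s$ is a planar cycle, hence a glide network. Close $\nu^\fr$ outside $U$ and write it as a sum of loops with multiplicities in the groups $\calB^{\R h}$. Such a loop agrees in $U$ with the boundary of a long cylinder in direction $h$. The faces of this cylinder are parallel to planes $P\ni h$, and $\calB^{\R h}\subset\calB^P$.
\end{proof}

\subsection{The line-tension energy}
Let $\beta_{b,t}$ be the strain of a straight dislocation and $\psi(b,t)=\psi_\C(b,t)$ its prelogarithmic energy. Set $\Psi(\nu,U)=\int_{\gamma\cap U}\psi(\theta,t)\,d\calH^1$ for $\nu=\theta\otimes t\,\calH^1\LL\gamma$. We use the following known facts.

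\begin{itemize}
\item[(L1)] $\psi$ is quadratic in $b$, with $c|b|^2\le\psi(b,t)\le C|b|^2$ and $\psi(b,t)\le(1+C|t-t'|)\psi(b,t')$ \cite[Lemmas~5.1 and 5.7]{CGO15}.
\item[(L2)] Let $T$ be a hollow cylinder with axis $\R t$, radii $r<R$ and length $\lambda\ge MR$, $M\ge1$. Then, by \cite[Lemma~5.8]{CGO15},
\[
 1-\frac CM-\omega_M\Big(\frac rR\Big)\le\frac{\min_{u\in H^1(T)}\int_TW(\beta_{b,t}+Du)\,dx}{\psi(b,t)\,\lambda\log(R/r)}\le1,
\]
where $\omega_M(0^+)=0$ and $\omega_M$ does not depend on $b\ne0$ and $t$.
\item[(L3)] For a cycle $\nu$ in $\R^3$ there is $\beta$ with $\curl\beta=\nu$, $|\beta|\le C_\nu/d$ and $|D\beta|\le C_\nu/d^2$, where $d=\dist(\cdot,\supp\nu)$. If $|\nu|(\partial\Omega)=0$, then $\Lambda^{-1}\int_{\Omega\cap\{d>\eps\}}W(\beta)\,dx\to\Psi(\nu,\Omega)$. See \cite[Proposition~6.1]{CGMar} and \cite[Section~5.3]{CGO}.
\item[(L4)] Sequences in $\calM^1_\calB(\Omega)$ of bounded mass have weak-$*$ limit points in $\calM^1_\calB(\Omega)$. The lower semicontinuous envelope of $\Psi(\cdot,\Omega)$ is $\int\psi_\C^\rel(\theta,t)\,d\calH^1$, and it is attained along cycles of $\R^3$ that do not charge $\partial\Omega$. See \cite{CGMas} and the proof of \cite[Proposition~5.6]{CGO}.
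\end{itemize}

We shall also use \emph{splitting}. A segment with multiplicity $\theta$ in $\calB^P$ or $\calB^\fr$ can be replaced by at most $C|\theta|$ broken lines in general position, close to it and with the same ends, each carrying a basis vector of that group. In the first case they stay in the given plane. The energy is then at most $C$ times the original mass.

From now on $\Omega$ is bounded, open and convex, and $0\in\Omega$. We define
\[
 \Psi^\gl(\mu)=\inf\Big\{\liminf_{k\to\infty}\Psi(\nu_k,\Omega):\ \nu_k\text{ glide networks},\ \nu_k\overset*\rightharpoonup\mu\text{ in }\Omega\Big\}.
\]
By (L1), $\Psi^\gl(\mu)\ge c|\mu|(\Omega)$, and a diagonal argument shows that $\Psi^\gl$ is lower semicontinuous. Dilations preserve glide networks. Hence $\Psi^\gl(\mu)\le E$ as soon as, for every $\vartheta<1$, there are glide networks with $\nu_k\overset*\rightharpoonup\mu$ in $\vartheta\Omega$ and $\liminf\Psi(\nu_k,\vartheta\Omega)\le E$.

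\begin{proposition}\label{prop:psi}
\begin{enumerate}
\item[(i)] $\Psi^\gl(\mu)<\infty$ if and only if
\[
 \mu=\mu^\fr+\sum_{P\in\calP}\mu^P,\qquad\mu^\fr\in\calM^1_{\calB^\fr}(\Omega),\quad\mu^P\in\calM^1_{\calB^P}(\Omega),\quad\mu^Pn_P=0.
\]
\item[(ii)] $\Psi^\gl(\mu)=\int\psi_\C^\rel(\theta,t)\,d\calH^1$ for all $\mu\in\calM^1_\calB(\Omega)$ if and only if $\calB^\fr=\calB$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Let $\nu$ be a glide network. In each plane parallel to some $P\in\calP$, its polygons define a piecewise constant function $g$ with values in $\calB^P$. Injective homomorphisms of finitely generated abelian groups are bi-Lipschitz. So Lemma~\ref{lem:direct} gives $\dist([g],\calB^\fr)\le C|\theta|$ along every edge, where $[g]$ is the jump of $g$ and $\theta$ the multiplicity of $\nu$. Choose $\iota:\calB^P\to\calB^P$ with $\iota(g)-g\in\calB^\fr$ and $|\iota(g)-\iota(g')|\le C\dist(g-g',\calB^\fr)$, by lifting the free and the torsion part of the quotient separately. Replacing $g$ by $\iota(g)$ gives a decomposition of $\nu$ as in (i), with total mass at most $C|\nu|(\Omega)$. By (L4) it passes to the limit.

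Conversely, deform $\mu^P$ onto the dual of a fine cubic grid with faces parallel to $P$ \cite[4.2.9]{Fed}. The multiplicities are the fluxes of $\mu^P$ through the faces, so for almost every position of the grid only edges parallel to $P$ occur. On average the mass is at most $C|\mu^P|(\Omega)$. Deform $\mu^\fr$ in the same way, and conclude by splitting and Lemma~\ref{lem:recog}.

(ii) If $\calB^\fr=\calB$, use Lemma~\ref{lem:recog} and (L4). Otherwise, by (i), a straight line with $b\notin\calB^\fr$ and tangent in no plane of $\calP$ has infinite energy.
\end{proof}

\begin{example}\label{ex}\rm
(a) If $b$ glides on two different planes, then $b\in\calB_h$ for all $h\notin\R b$, so $b\in\calB^\fr$. Hence complete slip systems have $\calB^\fr=\calB$.

(b) For prismatic slip in a hexagonal lattice there are three coaxial planes, and any two of their Burgers vectors generate $\calB$. These systems are not complete. Still, $\calB_h=\calB$ for all $h$ off the axis, so $\calB^\fr=\calB$.

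(c) If all slip planes are parallel to one plane $P\in\calP$, then $\calB^\fr=0$, $\calB^P=\calB$, and all other planes have trivial groups. The energy is finite exactly when $\mu n_P=0$.

(d) Take the cubic lattice with $a_i=e_i$, $m_i=e_i$ and $b_i=e_{i+1}-e_{i+2}$, indices modulo $3$. Then $\calB_{e_i}=\Z b_i$, and $\calB_h=\calB$ in all other directions. So $\calB^\fr=0$, and the only nontrivial groups are $\calB^{e_i^\perp}=\Z b_i$. Every straight line with Burgers vector $b_i$ and tangent $t_i\perp e_i$ has finite energy. Three half-lines of these types, starting at the origin, obey Frank's rule $b_1+b_2+b_3=0$. By Lemma~\ref{lem:direct}, the components $\mu^P$ would have to be the single half-lines, which are not divergence free. This junction therefore has infinite energy, and $\Psi^\gl$ is not of the form $\int\phi(\theta,t)\,d\calH^1$ on $\calM^1_\calB(\Omega)$.
\end{example}

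\section{Continuum fields and coarse graining}\label{sec:coarse}

In this section and the next, $\xi=\xi_\eps$ are configurations that satisfy (D) and $E_\eps[\xi,\Omega]\le C\eps^2\Lambda$. We work in a set $U\subset\subset\Omega$, on which the constants may depend, and $\eps$ is small.

\subsection{Interpolation and duality}
Define matrices $G(x)$ by $G(x)a_i=\xi(x,a_i)/\eps$. To the bond $(x,a_i)$ associate the parallelogram centred at its midpoint and spanned by the other two vectors $\eps a_j$, with normal $n$ such that $n\cdot a_i>0$. Let $\mathsf F$ be the measure with density $\xi(x,a_i)\otimes n$ on these parallelograms. Then $\mu_0=\curl\mathsf F$ is a cycle on the dual lattice, which we call the \emph{dual cycle} of $\xi$. Its flux through a closed path with steps $\pm\eps a_i$ is the circulation of $\xi$. We write $\theta(f)$ for its flux through a face $f$.

Let $F=\chi_\eps*\mathsf F$, where $\chi_\eps$ is the normalized indicator of a centred cell, so that $\curl F=\chi_\eps*\mu_0$. On each cell, $F$ is a linear combination of nearby values of $G$, and $F=G$ if these values coincide.

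Let $e_x$ be $\eps^{-2}$ times the sum of the cluster energies within distance $C\eps$ of $x$, so that $\sum\eps^3e_x\le C\Lambda$. A skew-symmetric matrix is determined by its action on the two edges of a face. Hence \eqref{eq:coerc} gives a skew-symmetric $S_x$ from which $G$, $F$ and $L\xi/\eps$ differ by at most $Ce_x^{1/2}$ near $x$. It follows that
\begin{equation}\label{eq:basic}
 \|\sym F\|_{L^2}^2+\|F-L\xi/\eps\|_{L^2}^2+\eps\sum_f|\theta(f)|^2\le C\Lambda,
\end{equation}
where the sum is over the faces of the cells. We shall repeatedly use an algebraic fact: a tensor $T_{ijk}$ is a linear function of $T_{ijk}+T_{jik}$ and $T_{ijk}-T_{ikj}$. Thus
\begin{equation}\label{eq:korn}
 DF\ \text{ is a linear function of }\ D\sym F\ \text{ and }\ \curl F,
\end{equation}
and the same holds for $G$ with finite differences.

\begin{lemma}\label{lem:dual}
We have $F-L\xi/\eps\to0$ in distributions. Moreover, for all symmetric $\sigma\in C_c^\infty(U;\R^{3\times3})$,
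\[
 \eps^{-2}E_\eps[\xi,\Omega]\ge\int\big(\sigma\cdot F-W^*(\sigma)\big)dx-\eps^{1-o(1)}\big(\|\sigma\|_\infty+\|D\sigma\|_2\big).
\]
\end{lemma}
\begin{proof}
Call $Y$ a \emph{difference field} if, on each cell $x+\eps T_*$, it is a combination of the differences $G(x+\eps y)-G(x)$, with $y$ in a fixed finite set and with bounded $\eps\calL$-periodic coefficients. Apply the discrete form of \eqref{eq:korn}. Sum by parts in the terms with $\sym G$, and note that the discrete curl of $G$ is $\theta(f)/\eps$. By \eqref{eq:basic},
\[
 \Big|\int\phi\cdot Y\,dx\Big|\le C\eps\Lambda\big(\|\phi\|_\infty+\|D\phi\|_2\big)\qquad\text{for }\phi\in C_c^\infty(U).
\]
By (D) and the Cauchy--Schwarz inequality, the sum of $\eps^3e_x^{1/2}$ over the sites near defective bonds is at most $\eps^{1-o(1)}$. So $(L\xi-L\hat\xi)/\eps\to0$ in $L^1$. Since $F-L\hat\xi/\eps$ is a difference field, the first assertion follows.

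Let $B$ be the bilinear form of $E_\calC$. Define a symmetric matrix $\tilde G$ on each cell $x+\eps T_*$ by
\[
 |T_*|\,\C A\cdot\tilde G=2B\big(\hat\xi(x+\eps\,\cdot,\cdot)/\eps,\xi^A\big)\qquad\text{for all symmetric }A.
\]
Then $\tilde G-\sym F$ is a difference field and $|\tilde G|\le Ce_x^{1/2}$. Let $\bar\sigma$ be the average of $\sigma$ on the cell. If the cluster at $x$ has no defective bond, convexity with $A=\C^{-1}\bar\sigma$ gives
\[
 \eps^{-2}E_\calC[\xi(x+\eps\,\cdot,\cdot)]\ge|T_*|\big(\bar\sigma\cdot\tilde G-W^*(\bar\sigma)\big).
\]
For the other clusters this holds up to $C\|\sigma\|_\infty e_x^{1/2}$, since $E_\calC\ge0$. Sum over $x$ and use Jensen's inequality.
\end{proof}

\subsection{The coarse-graining estimate}
Let $r_k=2^k\eps$. Let $\calG_0$ be the grid of lattice cells. Obtain $\calG_{k+1}$ from $\calG_k$ by grouping cells into blocks of eight, in one of the eight possible ways, chosen uniformly and independently. Let $\mu_k$ be the cycle on the dual of $\calG_k$ with multiplicity $\theta(f)$ across each face $f$. Then $\mu_{k+1}$ is the image of $\mu_k$ under the map that sends the centre of a cell to the centre of its parent. Therefore
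\begin{equation}\label{eq:homot}
 \mu_k-\mu_{k+1}=\curl T_k,
\end{equation}
where each edge of $\mu_k$ contributes to $T_k$ a quadrilateral of diameter at most $Cr_k$ that contains the edge and has the same multiplicity.

Fix $U\subset\subset U'\subset\subset\Omega$ and set $U_k=\{x\in U':\dist(x,\partial U')>C_0r_k\}$, with $C_0$ large. We only consider $k\le k^*$, where $r_{k^*}$ is of order one and $U\subset\subset U_{k^*+1}$. For $0<\alpha\le1$ let
\[
 M_k=\E\Big[r_k\sum_{f\in\calG_k,\ f\subset U_k}|\theta(f)|^\alpha\Big].
\]
A face of $\calG_k$ lies in a face of $\calG_{k+1}$ with probability $1/2$. By subadditivity and \eqref{eq:basic},
\begin{equation}\label{eq:mono}
 M_{k+1}\le M_k\le M_0\le C\Lambda.
\end{equation}
The case $\alpha=1$ gives $\E|\mu_k|(U)\le C\Lambda$.

\begin{proposition}\label{prop:mass}
For $\frac12<\alpha<1$ we have $M_k\le C_\alpha\Lambda/(k+1)$.
\end{proposition}
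\begin{proof}
Fix an integer $m$, and let $s=r_i$ and $r=r_{i+m}$. Let $\varphi_s$ be a standard mollifier and $F_s=\varphi_s*\varphi_s*F$. For a cell $q$ of $\calG_i$ set
\[
 g_q=\sum_{k\le i}\Big(\frac{r_k}s\Big)^2\sum_{f'\in\calG_k,\ \dist(f',q)\le Cs}|\theta(f')|,\qquad\epsilon_q=s^2\sup_q|D\sym F_s|.
\]
Since $\mu_0=\mu_i+\sum_{k<i}\curl T_k$, we have $s^2|\curl F_s|\le Cg_q$ on $q$.

Let $f$ be a face of $\calG_{i+m}$, and let $\sum'$ denote the sum over the cells $q$ that meet $\partial f$. The contribution of $\mu_i$ to $\oint_{\partial f}F_s$ is an average of its fluxes through translates $f+z$ with $|z|\le Cs$. As $\mu_i$ is closed, each of these differs from $\theta(f)$ by at most $C\sum'g_q$. The contribution of the $T_k$ obeys the same bound. On the other hand, \eqref{eq:korn} gives
\[
 \Big|\oint_{\partial f}F_s\Big|\le Cr\int_{\partial f}|DF_s|\,d\calH^1\le C2^m{\sum}'(g_q+\epsilon_q).
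\]
Hence $|\theta(f)|\le C2^m\sum'(g_q+\epsilon_q)$. If the terms $g_q$ dominate, we use the subadditivity of $t\mapsto t^\alpha$. Otherwise we use $|\theta|^\alpha\le C|\theta|^2$, which holds on $\calB$. In both cases
\[
 |\theta(f)|^\alpha\le C2^{m\alpha}{\sum}'g_q^\alpha+C_m{\sum}'\epsilon_q^2 .
\]
Given $\calG_i$, the expected number of faces $f$ whose boundary meets a fixed $q$ is at most $C4^{-m}$. Moreover
\[
 \E\Big[s\sum_qg_q^\alpha\Big]\le C\sum_{k\le i}\Big(\frac{r_k}s\Big)^{2\alpha-1}M_k,\qquad s\sum_q\epsilon_q^2\le Cd_i,
\]
where $d_i=r_i^2\|D\varphi_{r_i}*(1_{U'}\sym F)\|_2^2$. Therefore
\[
 M_{i+m}\le C2^{-m(1-\alpha)}\sum_{k\le i}2^{-(2\alpha-1)(i-k)}M_k+C_md_i.
\]
By Plancherel's theorem and \eqref{eq:basic}, $\sum_id_i\le C\Lambda$. Choose $m$ large and sum over $i$ to obtain $\sum_kM_k\le mM_0+\frac12\sum_kM_k+C\Lambda$. The assertion follows from \eqref{eq:mono}.
\end{proof}

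\section{Decomposition of the plastic slip}\label{sec:planes}

Fix $n\ge2$. Let $A=\calB/(\calB^\fr+n\calB)$, a finite group, and let $A_P$ be the image of $\calB^P$ in $A$. Write $\Delta_hw=w(\cdot+h)-w$ and $\Delta^P=\prod_{h\in H\setminus P}\Delta_h$. Away from the dislocations, a plastic strain is locally the gradient of a function $w$ with $\Delta_hw\in\calB_h$. Differences commute, so the image of $w$ in $A$ satisfies
\begin{equation}\label{eq:W}
 \prod_{h\in H\setminus\{h_0\}}\Delta_hw=0\quad(h_0\in H),\qquad\Delta^Pw\in A_P\quad(P\in\calP).
\end{equation}
Let $\calW$ be the compact set of all $w:\calL\to A$ that satisfy \eqref{eq:W}.

\begin{lemma}\label{lem:layers}
There are an integer $n_*$ and maps $\gamma_P:\calW\to A_P$, depending only on the differences of $w$ in a fixed ball, with the following property. Every $w\in\calW$ is, on $n_*\calL$, the sum of a constant and of functions $w_P:n_*\calL\to A_P$ that are constant on planes parallel to $P$, and
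\[
 w_P(x+c_P)-w_P(x)=\gamma_P(w(x+\cdot))\qquad\text{for }x\in n_*\calL.
\]
Here $c_P\in n_*\calL$ takes each plane of $n_*\calL$ parallel to $P$ to the next one.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:period} four times. Fix $a\in\calL$ that lies in no plane of $\calP$.

For every $h_0\in H\cap P$, the function $\Delta^Pw$ is annihilated by the product of the $\Delta_h$ with $h\in(H\cap P)\setminus\{h_0\}$. So it is invariant under $k_1(\calL\cap P)$, for some $k_1$ independent of $w$. Next, a set that meets all the sets $H\setminus P$ spans $\R^3$. Replacing $k_1$ by a multiple, we get $\Delta_{k_1a}=\sum_Pf_P\Delta^P$ modulo $n$, with $f_P$ in the group ring. Thus $\Delta_{k_1a}w=\sum_Pg_P$, where $g_P$ has values in $A_P$ and is invariant under $k_1(\calL\cap P)$.

On $k_1\calL$, solve $\Delta_{k_1a}w_P=g_P$ with $w_P$ of the same type. Then $w-\sum w_P$ is annihilated by $\Delta_{k_1a}$ and by all the products $\prod_{h\ne h_0}\Delta_{k_1h}$. Since $a$ and any two elements of $H$ span $\R^3$, this function is constant on a sublattice $k_2\calL$.

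For uniqueness, suppose that $\sum w_P$ is constant on $k_2\calL$. Fix $P$ and choose $z_{P'}\in k_2\calL\cap P'\setminus P$ for $P'\ne P$. Then $w_P$ is annihilated by $\prod_{P'}\Delta_{z_{P'}}$ and by the differences along $P$. So it is constant on a sublattice $n_*\calL$.

Hence $\gamma_P(w)=w_P(c_P)-w_P(0)$ does not depend on the decomposition chosen on $k_2\calL$. The set of all decompositions is compact, so $\gamma_P$ has a closed graph and is continuous. It therefore depends on finitely many values of $w$, and it does not change when a constant is added to $w$. Translating a decomposition gives the stated formula.
\end{proof}

\begin{proposition}\label{prop:decomp}
Let $n\ge2$ and $0<\delta<\frac18$. There is $\ell$ such that for small $\eps$ there are cycles $\nu^\fr$ and $\nu^P$, $P\in\calP$, in $U$ with the following properties.
\begin{enumerate}
\item[(i)] $\nu^\fr$ has multiplicities in $\calB^\fr+n\calB$. The cycle $\nu^P$ has multiplicities in $\calB^P$ and edges parallel to $P$.
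\item[(ii)] The union $\Sigma$ of their supports has length at most $\ell$.
\item[(iii)] The sum $\nu=\nu^\fr+\sum\nu^P$ satisfies $|\nu|(U)\le C\Lambda$, and $\curl F-\nu=\curl T$ with $|T|(U)\le C\eps^{1-\delta}\Lambda$.
\end{enumerate}
\end{proposition}
\begin{proof}
We work in a slightly larger set than $U$. Choose $\rho=r_j\in[\eps^{1-\delta},2\eps^{1-\delta})$ and $\alpha=\frac23$. Proposition~\ref{prop:mass} gives $\sum_{k\le j}r_kM_k\le C\rho$.

\emph{Step 1: Passage to a coarse lattice.} The vertices of $\calG_j$ form a uniformly distributed coset of $\rho\calL$ in $\eps\calL$. Summing $-\xi^\pl$ over $2^j$ consecutive parallel bonds defines a plastic strain $p$ on this lattice, again with $p(x,h)\in\calB_h$. We claim that the expected number of coarse faces with nonzero circulation, and of defective coarse bonds, is at most $C/\rho$.

For the faces, the bound is $CM_j/\rho$. A fine bond lies on a coarse one with probability at most $(\eps/\rho)^2$. By (D), the expected number of coarse bonds that contain a defective fine bond is at most $\eps^{1-o(1)}\rho^{-2}\le1/\rho$. Any other defective coarse bond $(x,h)$ gives a nonzero flux of $\mu_0$ through $x+\Gamma_h$, where $\Gamma_h$ is a fixed closed path with steps $\pm\eps a_i$ and length at most $C\rho$. By \eqref{eq:homot}, $x+\Gamma_h$ then passes within $Cr_k$ of an edge of $\mu_k$ for some $k\le j$, for every realization of the grids. Taking expectations, the number of $x\in\eps\calL$ with nonzero flux is at most
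\[
 C\sum_{k\le j}\frac{M_k}{r_k}\,\frac{\rho r_k^2}{\eps^3}\le C\frac{\rho^2}{\eps^3}.
\]
Each of them is a coarse site with probability $(\eps/\rho)^3$. This proves the claim.

Fix a realization with at most $C/\rho$ such faces and bonds, and with $|\mu_j|+\rho^{-1}\sum_{k<j}|T_k|\le C\Lambda$. Call a site of the sublattice $n_*\rho\calL$ \emph{singular} if one of these faces or bonds lies within distance $R\rho$. There are at most $C_R/\rho$ singular sites. Near any other site, $p$ has a potential that satisfies \eqref{eq:W} on a large ball. By compactness, if $R$ is large, this potential agrees with an element of $\calW$ on a concentric ball of any prescribed number of coarse lattice spacings. So Lemma~\ref{lem:layers} defines $\gamma_P(x)\in A_P$ at the nonsingular sites, and its conclusions hold near them. Lift $\gamma_P(x)$ to $\calB^P$ by a fixed section, and set $\gamma_P(x)=0$ at the singular sites.

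\emph{Step 2: Slip surfaces.} Between any two consecutive planes of the sublattice parallel to $P$, place a parallel plane in general position. Tile it periodically by parallelograms $S_x$, one for each site $x$ of the lower plane, and set $\nu^P=\sum_x\gamma_P(x)\otimes\partial S_x$. Adjacent tiles carry the same value away from the singular sites. So $\nu^P$ has bounded multiplicities and bounded length.

For an edge $(x,a_i)$ of the sublattice, let $p^P(x,a_i)$ be the signed sum of $\gamma_P$ over the tiles that it crosses. Let $\bar p(x,a_i)$ be the sum of $p$ along the edge. By Lemma~\ref{lem:layers}, $\bar p-\sum p^P$ has values in $\calB^\fr+n\calB$, except on $C/\rho$ edges. Hence
\[
 \bar p-\sum_Pp^P=q^\fr+q',
\]
where $q^\fr$ has values in $\calB^\fr+n\calB$, and $q'$ is bounded and supported on those edges. Let $\nu^\fr$ be the dual cycle of $q^\fr$. It is supported near the singular sites, so (i) and (ii) hold.

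The dual cycles of $\bar p$ and $p^P$ are the deformations of $\mu_j$ and $\nu^P$ onto the dual of the sublattice. As in \eqref{eq:homot}, they have masses at most $C\Lambda$ and $C$, and they differ from $\mu_j$ and $\nu^P$ by curls of measures of mass at most $C\rho\Lambda$. The dual cycle of $q'$ has bounded mass and is the curl of a measure of mass at most $C\rho$. Finally, $\chi_\eps*\mu_0-\mu_0$ is the curl of a measure of mass at most $C\eps\Lambda$. Together with \eqref{eq:homot} this proves (iii).
\end{proof}

\section{The $\Gamma$-convergence result}\label{sec:gamma}

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^3$ be bounded, open and convex, let the set of slip systems be arbitrary, and let $\eps\to0$ along a sequence.
\begin{enumerate}
\item[(i)] (Compactness) Let $\xi_\eps$ be configurations that satisfy {\rm(D)} and $E_\eps[\xi_\eps,\Omega]\le C\eps^2\Lambda$. Then there are skew-symmetric matrices $S_\eps$, a curl-free field $\eta\in L^2(\Omega;\R^{3\times3})$ and $\mu\in\calM^1_\calB(\Omega)$ such that, along a subsequence,
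\begin{equation}\label{eq:conv}
\begin{split}
 \frac{L\xi_\eps-S_\eps}{\eps\Lambda^{1/2}}&\rightharpoonup\eta\quad\text{in }L^p_{\rm loc}(\Omega)\text{ for all }1\le p<\tfrac32,\\
 \frac1\eps\curl L\xi_\eps&\to\mu\quad\text{in distributions.}
\end{split}
\end{equation}
\item[(ii)] (Lower bound) If configurations $\xi_\eps$ satisfy {\rm(D)} and \eqref{eq:conv}, then
\[
 \int_\Omega\frac12\C\eta\cdot\eta\,dx+\Psi^\gl(\mu)\le\liminf_{\eps\to0}\frac{E_\eps[\xi_\eps,\Omega]}{\eps^2\Lambda}.
\]
\item[(iii)] (Upper bound) Let $\eta\in L^2(\Omega;\R^{3\times3})$ be curl free and $\Psi^\gl(\mu)<\infty$. Then there are configurations $\xi_\eps$ that satisfy {\rm(D)} and \eqref{eq:conv} with $S_\eps=0$, and
\[
 \limsup_{\eps\to0}\frac{E_\eps[\xi_\eps,\Omega]}{\eps^2\Lambda}\le\int_\Omega\frac12\C\eta\cdot\eta\,dx+\Psi^\gl(\mu).
\]
They can be chosen dilute in the sense of \cite[Definition~2.23]{CGO}, for any parameters allowed there.
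\end{enumerate}
\end{theorem}
\begin{proof}
Combine Propositions~\ref{prop:compact}, \ref{prop:lower} and \ref{prop:upper}.
\end{proof}

\begin{remark}
If $\calB^\fr=\calB$, the theorem holds with the density $\psi_\C^\rel$ on every bounded connected Lipschitz set with connected boundary, provided that $\eta$ in (iii) is a gradient. Indeed, the compactness argument is local. The limit is a measure as a function of the domain, so the lower bound follows by exhaustion with disjoint balls. The construction in Section~\ref{sec:upper} applies to the cycles in (L4).
\end{remark}

\subsection{Compactness}
For a square $q$ let $\Phi_q(\nu)(y)$ be the flux of $\nu$ through $y+q$. This is a convolution, so it is defined for distributions, and the functions $\Phi_q(\nu)$ for all small $q$ determine $\nu$. We have $\|\Phi_q(\curl T)\|_{L^1}\le C_q|T|$. For a cycle $\nu$ we have $\|\Phi_q(\nu)\|_{BV}\le C_q|\nu|$.

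\begin{proposition}\label{prop:compact}
Under the assumptions of Theorem~\ref{thm:main}(i), \eqref{eq:conv} holds along a subsequence, with a curl-free $\eta\in L^2(\Omega)$ and a distribution $\mu$. Moreover $\Phi_q(\curl F)\to\Phi_q(\mu)$ in $L^1_{\rm loc}$ for every $q$.
\end{proposition}
\begin{proof}
Let $\kappa>0$. Proposition~\ref{prop:mass} gives $M_k\le Cr_k^{-\kappa}$, as one sees by distinguishing whether $r_k\ge\eps^{1/2}$ or not. So there is a realization of the grids with $r_k\sum_f|\theta(f)|^\alpha\le Cr_k^{-2\kappa}$ for all $k$. Since $\sum|\theta|\le(\sum|\theta|^\alpha)^{1/\alpha}$, we get
\[
 |\mu_k|(U)\le Cr_k^{-\kappa'},\qquad|T_k|(U)\le Cr_k^{1-\kappa'},
\]
where $\kappa'=(1+2\kappa)/\alpha-1$ is arbitrarily small. It follows that $\Phi_q(\curl F)$ is precompact in $L^1_{\rm loc}$.

By the description of $T_k$, we have $|\langle\mu_k-\mu_{k+1},\phi\rangle|\le Cr_k^{\gamma-\kappa'}\|\phi\|_{C^{0,\gamma}}$. Summing over $k$ and using Morrey's inequality, $\curl F$ is bounded in $W^{-1,p}_{\rm loc}$ for all $p<\frac32$. Let $\mu$ be a limit point. By \eqref{eq:korn} and the Ne\v cas inequality $\|F-\bar F\|_{L^p}\le C\|DF\|_{W^{-1,p}}$, where $\bar F$ is the mean and $p>1$, there are skew-symmetric $S_\eps$ such that $\Lambda^{-1/2}(F-S_\eps/\eps)$ is bounded in $L^p_{\rm loc}$. A weak limit $\eta$ is curl free. By \eqref{eq:basic} and Lemma~\ref{lem:dual}, \eqref{eq:conv} follows. Lemma~\ref{lem:dual} with $\sigma=\Lambda^{1/2}\sigma_0$ shows that $\int_\Omega W(\eta)<\infty$, so $\eta\in L^2(\Omega)$ by Korn's inequality.
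\end{proof}

\subsection{The energy of the straight parts}
In this subsection and the next we consider a sequence as in Proposition~\ref{prop:compact} with $E_\eps[\xi_\eps,\Omega]/(\eps^2\Lambda)\to E$. We set $E_1=E-\int_\Omega W(\eta)\,dx\ge0$.

\begin{proposition}\label{prop:tubes}
Let $U\subset\subset\Omega$, $n,N\ge2$ and $\omega>0$. For small $\eps$ there are cycles $\nu^\fr,\nu^P$ in a neighbourhood of $\overline U$, as in Proposition~\ref{prop:decomp}(i), and finitely many closed cylinders $Z_e$, $e\in\calE$, with the following properties. The cylinders have disjoint interiors, a common radius $w$, a common length $\lambda$ and directions $t_e$. We write $\nu=\nu^\fr+\sum\nu^P$, and $\Sigma$ for the union of the supports.
\begin{enumerate}
\item[(i)] $\curl F-\nu=\curl T$ with $|T|(U)\le\omega$.
\item[(ii)] $(1+\lambda\#\calE)(\lambda+\sqrt{w/\lambda})\le\omega$. Any two axes are collinear or at distance at least $\lambda$.
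\item[(iii)] $\Sigma$ avoids the lateral surfaces of the cylinders and crosses their bases transversally. The bases and $(\Sigma\cap\overline U)\setminus\bigcup Z_e$ are covered by finitely many balls of total radius at most $\omega$.
\item[(iv)] Let $\theta_e$ be the flux of $\nu$ through $Z_e$, and $\kappa_e=\min\{1,N/|\theta_e|\}$. Then $\sum_e\kappa_e\psi(\theta_e,t_e)\lambda\le E_1+\omega$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose $\delta$ small and apply Proposition~\ref{prop:decomp} in a convex polytope $U'$ with $U\subset\subset U'\subset\subset\Omega$. This gives $\nu$, $\Sigma$, $T$ and $\ell$. Then choose, in this order, $\tau$ small, $K$ large and $\tau'$ small. We require that $K\tau^{-3}=2^m$ for an integer $m$, and that $\log K\ge(1-\tau)m\log2$. For $r\in2^{m\Z}$ set
\[
 \lambda=\tau r,\qquad R=\tau^2r,\qquad w=R/K.
\]
We use all scales $r$ with $r\le\eps^\delta$ and $w\ge\eps^{1-2\delta}$. Their number $J$ satisfies $J\log K\ge(1-4\delta-\tau)\Lambda$.

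\emph{Step 1: Most cubes are flat.} At scale $r$, call a connected component of $\Sigma$ \emph{long} if its diameter is at least $r$, \emph{dust} if its diameter is at most $\tau'w$, and \emph{intermediate} otherwise. Consider a translated dyadic grid, and its cubes $Q$ of side $r$ that meet $\overline U$. Call $Q$ \emph{good} if $3Q$ meets no intermediate component and the long components in $3Q$ lie within $w/2$ of a line. We claim that
\begin{equation}\label{eq:bad}
 \sum_r\ \sum_{Q\text{ not good}}r\le C(\tau,K,\tau')\,\ell.
\end{equation}
A component is intermediate at a bounded number of scales, all comparable to its diameter. This accounts for the first condition. For the second, link two components if their distance is at most six times the smaller diameter, and choose a spanning forest of this graph. Root each tree and charge each link to its child. Adding segments along the forest, we obtain connected sets $\Gamma_i$ of total length at most $7\ell$. All long components that meet one cube $3Q$ lie in the same $\Gamma_i$. By the theorem of Jones and Okikiolu \cite{Jon,Oki}, a connected set $\Gamma\subset\R^3$ satisfies
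\[
 \sum_{Q\text{ dyadic}}\beta_\Gamma(Q)^2\diam Q\le C\calH^1(\Gamma),
\]
where $\beta_\Gamma(Q)\diam Q$ is the radius of the thinnest cylinder that contains $\Gamma\cap3Q$. This proves \eqref{eq:bad}.

\emph{Step 2: The cylinders.} In each good cube, cut the line at generic points into consecutive segments of length $\lambda$. Select those whose $\lambda$-neighbourhood lies in $Q$ and whose cylinder of radius $w$ meets a long component. A long component has length at least $\lambda$ in the ball of radius $\lambda$ around any of its points. So there are at most $C\ell/\lambda$ cylinders, and the long components have a $\lambda$-net of at most $C\ell/\lambda$ points.

A point of $\Sigma\cap\overline U$ outside the dust and outside the cylinders lies either in a cube that is not good, or in a long component and within $4\lambda$ of a face of the grid. For a random translation of the grid, a point of the net is within $5\lambda$ of a face with probability at most $C\tau$. The bases are covered by balls of total radius $C\ell w/\lambda\le C\tau\ell$. Let $\varrho_r$ be the total radius of the resulting cover. By \eqref{eq:bad}, we can fix a translation such that
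\begin{equation}\label{eq:avrad}
 \frac1J\sum_r\varrho_r\le C\tau\ell+o(1).
\end{equation}
At each scale, let $\nu_r$ be obtained from $\nu$ by removing the dust that does not touch $\partial U'$, and define $\theta_e$ by $\nu_r$. By coning, $\nu-\nu_r=\curl T'_r$, where
\begin{equation}\label{eq:dust}
 \sum_r\frac{|T'_r|}{w}\le2\tau'|\nu|(U')\le C\tau'\Lambda.
\end{equation}

\emph{Step 3: Test stresses.} Let $T_e$ be the hollow cylinder coaxial with $Z_e$, with radii $2w$ and $R$, shortened by $w$ at both ends. Let $\beta_e$ be the minimizer in (L2) for $\theta_e$, and $\calE_e$ its energy. For $K$ large,
\[
 \calE_e\ge(1-C\tau)\psi(\theta_e,t_e)\lambda\log K.
\]
Set $\sigma_e=\kappa_e\varphi_w*(1_{T_e}\C\beta_e)$. By the Euler--Lagrange equation, $\sigma_e$ has mean zero. The supports of the $\sigma_e$ at one scale are disjoint, and each lies in its cube. By Jensen's inequality, $\int W^*(\sigma_e)\le\kappa_e^2\calE_e$.

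The measure $F-T-T'_r$ has curl $\nu_r$. Its mollification at scale $w$ is therefore curl free in $T_e$, with circulation $\theta_e$, and differs from $\beta_e$ by a gradient. Using the Euler--Lagrange equation again,
\begin{equation}\label{eq:pair}
 \int\sigma_e\cdot(F-T-T'_r)=2\kappa_e\calE_e.
\end{equation}
Let $\sigma_r$ be the sum of the $\sigma_e$ at scale $r$. Then
\[
 \|\sigma_r\|_2+w\|\sigma_r\|_\infty\le C(N,\ell,\tau,K),\qquad\|D\sigma_r\|_2\le C\|\sigma_r\|_2/w,
\]
where the last constant is universal. For $r'<r$, the field $\sigma_{r'}$ has mean zero on each cube of side $r'$. By Poincar\'e's inequality,
\[
 \Big|\int\C^{-1}\sigma_r\cdot\sigma_{r'}\,dx\Big|\le C\frac{r'}w\|\sigma_r\|_2\|\sigma_{r'}\|_2 .
\]
Here $r'/w=\tau$ for consecutive scales, and this ratio decays geometrically with the gap.

Choose a symmetric $\sigma_0\in C_c^\infty(\Omega)$ with $\int(\sigma_0\cdot\eta-W^*(\sigma_0))\ge\int_\Omega W(\eta)-\delta$, and set $\sigma=\Lambda^{1/2}\sigma_0+\sum_r\sigma_r$. The same use of Poincar\'e's inequality, with $r\le\eps^\delta$, shows that the cross terms with $\sigma_0$ tend to zero. Hence
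\[
 \int W^*(\sigma)\le\Lambda\int W^*(\sigma_0)+(1+C\tau)\sum_{r,e}\kappa_e^2\calE_e+o(1).
\]
We insert $\sigma$ in Lemma~\ref{lem:dual}. The error term there, and the term with $T$ in \eqref{eq:pair}, tend to zero because $w\ge\eps^{1-2\delta}$. By \eqref{eq:dust}, the terms with $T'_r$ add up to at most $\tau\Lambda$ if $\tau'$ is small. As $\kappa_e\le1$, we obtain
\[
 (1-C\tau)\sum_{r,e}\kappa_e\calE_e\le(E_1+\delta+\tau+o(1))\Lambda .
\]
So the average over $r$ of $\sum_e\kappa_e\psi(\theta_e,t_e)\lambda$ is at most $E_1+C(\delta+\tau)$, with $C$ independent of $\ell$.

By \eqref{eq:avrad}, the fraction of scales with $\varrho_r>\sqrt\tau$ is at most $C\ell\sqrt\tau+o(1)$. If $\delta$ and then $\tau$ are small enough, one of the other scales satisfies (iii) and (iv). Remove the dust at this scale from all the cycles. Then (i) follows from \eqref{eq:dust} and Proposition~\ref{prop:decomp}(iii), and (ii) follows from $\lambda\#\calE\le C\ell$.
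\end{proof}

\subsection{Lower bound}

\begin{proposition}\label{prop:lower}
We have $\mu\in\calM^1_\calB(\Omega)$ and $\Psi^\gl(\mu)\le E_1$.
\end{proposition}
\begin{proof}
Fix $\vartheta<1$, a set $U$ with $\vartheta\Omega\subset\subset U\subset\subset\Omega$, and a small $\omega>0$. For any $N\ge2$ and any tolerance at most $1$, Proposition~\ref{prop:tubes}(iv) and (L1) give $\sum_e|\theta_e|\lambda\le M$, with $M\ge1$ depending only on $E$. Fix an integer $I\ge(M+1)/\omega$ and set $N=3\cdot2^I$. We apply Proposition~\ref{prop:tubes} with this $N$, with an integer $n$ chosen in Step~1, and with a tolerance $\omega'$ that is small compared with all the other quantities below.

\emph{Step 1: Choice of $n$.} For each coaxial $\Pi$ and each $\theta\in\calB^\fr+\sum_{P\in\Pi}\calB^P$, fix a decomposition
\begin{equation}\label{eq:dec}
 \theta=\theta^\fr+\sum_{P\in\Pi}\theta^P,\qquad\theta^\fr\in\calB^\fr,\quad\theta^P\in\calB^P,\quad|\theta^\fr|+\sum|\theta^P|\le C_1|\theta|.
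\end{equation}
Finitely generated abelian groups are residually finite. So there is $n'$ such that every element of $\calB^\fr+n'\calB$ of norm at most $2C_1N$ lies in $\calB^\fr$. Choose $n$ so that, for every coaxial $\Pi$:
\begin{itemize}
\item[(a)] every element of $\calB^\fr+n\calB+\sum_\Pi\calB^P$ of norm at most $N$ lies in $\calB^\fr+\sum_\Pi\calB^P$;
\item[(b)] if $g^P\in\calB^P$ and $\sum_\Pi g^P\in\calB^\fr+n\calB$, then every $g^P$ lies in $\calB^\fr+n'\calB$.
\end{itemize}
Property (a) again follows from residual finiteness. For (b), Lemma~\ref{lem:direct} says that the sum of the images of the $\calB^P$ in $\calB/\calB^\fr$ is direct. It then suffices that $n$ be a multiple of $n'$ times the order of the torsion subgroup of the quotient by this sum.

\emph{Step 2: Slabs.} Let $\Pi_e=\{P\in\calP:|t_e\cdot n_P|\le2w/\lambda\}$. This set is coaxial if $\omega'$ is small. If $P\notin\Pi_e$, no plane parallel to $P$ meets both bases of $Z_e$, so the part of $\nu^P$ in any such plane has no flux through $Z_e$. If $P\in\Pi_e$, then $x\cdot n_P$ varies by at most $4w$ on $Z_e$.

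For each $P$, divide $\R^3$ into slabs parallel to $P$, of thickness $\rho=\sqrt{w\lambda}\le\omega'\lambda$ and with a random offset. Call $e$ \emph{regular} if, for each $P\in\Pi_e$, the cylinder $Z_e$ lies in the interior of one slab. We can fix generic offsets such that the other cylinders have total length at most $C\lambda\#\calE\,w/\rho\le C\omega'$. Let $X$ be the union of these cylinders and of the set covered in Proposition~\ref{prop:tubes}(iii). Then $X$ is covered by balls of total radius at most $C\omega'$.

\emph{Step 3: Balls.} For $N'\ge1$ let
\[
 \mathfrak m(N')=\inf\Big\{\sum_{e\in\calK}|\theta_e|\lambda+N'\sum_i\rad B_i\Big\}.
\]
The infimum is over all sets $\calK$ of regular cylinders and all finite families of closed balls $B_i$ that cover $X$ and the cylinders not in $\calK$. The function $\mathfrak m$ is nondecreasing, and $\mathfrak m(2^I)\le M+1$. So there is $N'\in\{2,4,\dots,2^I\}$ with $\mathfrak m(N')-\mathfrak m(N'/2)\le\omega$. Take $\calK$ and $(B_i)$ that attain $\mathfrak m(N')$ up to $\lambda$. Merging balls that intersect, we may assume that they are disjoint. Then
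\begin{gather}
 N'\sum_i\rad B_i\le4\omega,\qquad\sum_{e\in\calK,\ Z_e\cap B_i\ne\emptyset}|\theta_e|\le3N'\le N,\label{eq:balls}\\
 \sum_{e\in\calK,\ Z_e\subset B}|\theta_e|\lambda\le N'\rad B+\lambda\quad\text{for every ball }B.\label{eq:density}
\end{gather}
The first bound follows by using the same choice in $\mathfrak m(N'/2)$. The second follows by enlarging $B_i$ by $2\lambda$, and the third by adding $B$ to the family. In both cases the cylinders that are now covered are removed from $\calK$.

Each base of a cylinder lies in one ball. We view $\calK$ as the edge set of a graph whose vertices are the balls. In particular $|\theta_e|\le N$ and $\kappa_e=1$ on $\calK$. Call a ball \emph{interior} if it is contained in $U$. The other balls are at a fixed positive distance from $\vartheta\Omega$. In $\overline U$, the set $\Sigma$ lies in the balls and in the cylinders of $\calK$. So any cycle supported in $\Sigma$ has zero total flux, counted with signs, through the ends of edges at an interior ball. In particular $\sum\pm\theta_e=0$ there.

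For $e\in\calK$ and $P\in\Pi_e$, let $g_e^P$ be the flux of $\nu^P$ through $Z_e$. Then $\theta_e-\sum_{\Pi_e}g_e^P\in\calB^\fr+n\calB$. By (a), $\theta_e$ has a decomposition \eqref{eq:dec} with $\Pi=\Pi_e$. By (b), $\theta_e^P-g_e^P\in\calB^\fr+n'\calB$. The restriction of $\nu^P$ to a slab is a cycle. Hence, for each interior ball, each $P$ and each slab parallel to $P$,
\begin{equation}\label{eq:balance}
 \sum\pm\,\theta_e^P\in\calB^\fr,
\end{equation}
where the sum is over the ends, at that ball, of the edges in that slab with $P\in\Pi_e$. Indeed, the sum lies in $\calB^\fr+n'\calB$, and its norm is at most $2C_1N$ by \eqref{eq:balls}.

\emph{Step 4: Exact planes.} Discard the edges with $\theta_e=0$. For each $P$ and each slab, consider the subgraph of the edges in that slab with $P\in\Pi_e$ and $\theta_e^P\ne0$. We call its connected components \emph{sheets}. Each sheet $s$ satisfies \eqref{eq:balance} by itself. Let $P_s$ be its plane, and let $\{x\cdot n_{P_s}=y_s^0\}$ be the midplane of its slab. We want to move these planes slightly, so that for most edges the planes of all their sheets have a common line.

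Let $d_s\ge\lambda$ be the diameter of the union of the cylinders of $s$. Each edge belongs to at most $\#\calP$ sheets, and each ball to at most $CN'$ sheets. By \eqref{eq:balls}, $\sum_sd_s\le CM$.

Let $\kappa>0$, and take a randomly translated dyadic grid. With probability at least $1-C\kappa$, the cylinders of $s$ lie in a single dyadic cube $Q_s$ of side in $[d_s/\kappa,2d_s/\kappa)$. Otherwise $Q_s$ is undefined. Call an edge \emph{exceptional} if one of its sheets has no cube, or if $Z_e\subset Q_s$ for more than $D$ sheets $s$. By \eqref{eq:density},
\[
 \sum_e\lambda\,\#\{s:Z_e\subset Q_s\}\le CN\sum_sd_s/\kappa\le CNM/\kappa .
\]
So for a suitable translation the exceptional edges have total length at most $C\kappa M+CNM/(\kappa D)$. Choose $\kappa$ and then $D$, depending only on $M$, $N$ and $\omega$, such that
\begin{equation}\label{eq:exc}
 \sum_{e\text{ exceptional}}|\theta_e|\lambda\le\omega.
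\end{equation}

Order the sheets of the nonexceptional edges by reverse inclusion of their cubes, breaking ties by a fixed enumeration. This gives a forest of depth at most $D$, in which the sheets of each nonexceptional edge $e$ lie on one branch. For each such edge we impose the linear condition
\[
 (y_s)_{s\ni e}\in\big\{(x\cdot n_{P_s})_{s\ni e}:x\in\R^3\big\}.
\]
The vector $y^0$ satisfies it up to $C\rho$. By Lemma~\ref{lem:forest}, there is an exact solution of all these conditions with $|y_s-y_s^0|\le C_D\rho$. For the remaining sheets set $y_s=y_s^0$. We assign to $s$ the plane $\{x\cdot n_{P_s}=y_s\}$.

\emph{Step 5: The glide network.} For a nonexceptional edge, the planes of its sheets are coaxial and intersect. Project the axis of $Z_e$ onto their intersection. This moves it by at most $C_D\rho$. Shorten it by $C_D\rho$ at both ends, so that different segments do not overlap, and give it multiplicity $\theta_e$. For an exceptional edge, put $\theta_e^\fr$ on the shortened axis, and each $\theta_e^P$ on the projection of that segment onto the plane of the corresponding sheet. In both cases we regard the result as the superposition of the parts $\theta_e^\fr$ and $\theta_e^P$.

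Let $B_i$ be an interior ball with centre $c_i$. For each sheet $s$ at $B_i$, join the ends of its parts, inside its plane, to the projection of $c_i$ onto that plane. By \eqref{eq:balance}, the multiplicity that arrives there lies in $\calB^\fr$. Join it to $c_i$, and also join the ends of the parts $\theta_e^\fr$ to $c_i$. The total multiplicity at $c_i$ is zero. By \eqref{eq:balls}, the connections have total mass at most
\[
 CN'\sum_i\rad B_i+C_DM\rho/\lambda\le C\omega+C_DM\omega'.
\]
Split the connections and the parts of the exceptional edges. The resulting chain $\nu^*$ is a cycle in $\vartheta\Omega$. By Lemma~\ref{lem:recog}, it agrees there with a glide network. The directions of the nonexceptional edges have changed by at most $C_D\omega'$. For $\omega'$ small, (L1), \eqref{eq:exc} and Proposition~\ref{prop:tubes}(iv) give
\begin{equation}\label{eq:final}
 \Psi(\nu^*,\vartheta\Omega)\le E_1+C\omega .
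\end{equation}

\emph{Step 6: Identification of the limit.} For each $e\in\calK$, including those with $\theta_e=0$, close the difference between $\nu\LL Z_e$ and its replacement by segments of length at most $C_D\rho$ at the two ends. Subtract these segments in the adjacent balls. This writes $\nu-\nu^*$, up to a chain supported outside $\vartheta\Omega$, as a sum of cycles $Y_j$, one for each $e\in\calK$ and one for each interior ball. They satisfy
\[
 \sum_j(\diam Y_j)^2\le C\lambda^2\#\calE+C\Big(\sum_i\rad B_i\Big)^2\le C\omega .
\]
The flux of $Y_j$ through $y+q$ vanishes unless $y+\partial q$ meets the convex hull of its support. Hence, among the $y$ with $y+q\subset\vartheta\Omega$, the functions $\Phi_q(\nu)$ and $\Phi_q(\nu^*)$ differ only on a set of measure at most $C_q\omega$.

Now let $\omega\to0$, choosing $\eps\to0$ accordingly. By \eqref{eq:final} and (L4), a subsequence of the $\nu^*$ converges in $\vartheta\Omega$ to some $\mu^*\in\calM^1_\calB(\vartheta\Omega)$, and $\Phi_q(\nu^*)\to\Phi_q(\mu^*)$ in $L^1_{\rm loc}$. By Propositions~\ref{prop:compact} and \ref{prop:tubes}(i), $\Phi_q(\nu)\to\Phi_q(\mu)$ in $L^1_{\rm loc}$. So $\Phi_q(\mu^*)=\Phi_q(\mu)$ for all $q$, and $\mu^*=\mu$ in $\vartheta\Omega$. Since $\vartheta<1$ is arbitrary, the assertion follows from \eqref{eq:final}.
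\end{proof}

\subsection{Upper bound}\label{sec:upper}
The construction follows \cite[Section~5.3]{CGO}, with the polygons of a glide network as slip surfaces.

\begin{proposition}\label{prop:upper}
Theorem~\ref{thm:main}(iii) holds.
\end{proposition}
\begin{proof}
By the definition of $\Psi^\gl$, density and a diagonal argument, it suffices to reach the energy $\int_\Omega W(Dv)+\Psi(\nu,\Omega)$, where $v\in C_c^\infty(\R^3;\R^3)$ and $\nu=\sum b_i\otimes\partial S_i$ is a glide network. After a small dilation and a generic small translation, we may assume that $|\nu|(\partial\Omega)=0$. We may also assume that, for all $\eps$ in the sequence, no lattice point lies in the plane of an $S_i$ and no bond meets an edge of an $S_i$.

Let $\beta$ be as in (L3), and let $n_i$ be the normal of $S_i$. There is $u$ with $Du=\beta-\sum_ib_i\otimes n_i\,\calH^2\LL S_i$. Let $-\xi^\pl(x,h)$ be the signed sum of the $b_i$ over the polygons crossed by the bond. A bond that crosses $S_i$ is not parallel to $P_i$, so $b_i\in\calB^{P_i}\subset\calB_h$. Thus $\xi^\pl$ is a plastic strain. Set
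\[
 u_\eps(x)=\eps\Big(u(x)+\int\varphi_\eps(z)\Big(\int_{[x,x+z]}\beta\Big)dz+\Lambda^{1/2}v(x)\Big),\qquad\xi_\eps=d_\eps u_\eps-\xi^\pl,
\]
where the inner integral is a line integral. Let $F_\eps=\varphi_\eps*\beta+\Lambda^{1/2}Dv$. By Stokes' theorem, $\xi_\eps(x,h)-\int_{[x,x+\eps h]}F_\eps$ is an average over $z$ of the fluxes of $\nu$ through the parallelograms at $x$ spanned by $\eps h$ and $z$. This term is bounded, and it vanishes unless $x$ is within $C\eps$ of $\supp\nu$.

Write $d=\dist(\cdot,\supp\nu)+\eps$. For every point $y$ and every bond $(x,h)$ within distance $C\eps$ of $y$, (L3) now gives
\[
 |\xi_\eps(x,h)/\eps-F_\eps(y)h|\le C\eps\big(d(y)^{-2}+\Lambda^{1/2}\big).
\]
The right-hand side is bounded in $L^2(\Omega)$ and tends to zero in $L^p(\Omega)$ for $p<2$. Hence $L\xi_\eps/\eps-\Lambda^{1/2}Dv\to\beta$ in $L^p_{\rm loc}$. This proves \eqref{eq:conv}, with strong convergence in $L^p_{\rm loc}$ and $W^{-1,p}_{\rm loc}$ respectively, as needed for the diagonal argument. By the triangle inequality,
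\[
 \big(\eps^{-2}E_\eps[\xi_\eps,\Omega]\big)^{1/2}\le\Big(\int_\Omega W(F_\eps)\,dx\Big)^{1/2}+C.
\]
By (L3), $\int_\Omega W(\varphi_\eps*\beta)=\Lambda\Psi(\nu,\Omega)+o(\Lambda)$. The cross term between $\varphi_\eps*\beta$ and $\Lambda^{1/2}Dv$ is $O(\Lambda^{1/2})$. This proves the energy bound.

Finally, $\xi_\eps$ has zero circulation in every ball that avoids $\supp\nu$. So (D) holds, and the core in the sense of \cite{CGO} lies within $k_*\eps$ of a fixed polygon, where $k_*$ is the core constant of that paper. A fixed polygon is dilute for small $\eps$.
\end{proof}

\appendix
\section{Two auxiliary lemmas}

\begin{lemma}\label{lem:period}
Let $\calL'$ be a lattice, and let $\mathcal F$ be a finite family of finite lists of vectors of $\calL'$. Assume that every set that meets all members of $\mathcal F$ spans the same real space as $\calL'$. Then for each $n\ge2$ there is $k\ge1$ such that all the $\Delta_{ka}$, $a\in\calL'$, belong to the ideal of the group ring $(\Z/n\Z)[\calL']$ generated by the products $\prod_{h\in F}\Delta_h$, $F\in\mathcal F$.
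\end{lemma}
\begin{proof}
Let $\mathcal R$ be the quotient by this ideal, and let $\mathfrak p$ be a prime ideal of $\mathcal R$. The set of $h$ with $\Delta_h\in\mathfrak p$ is a subgroup that meets every member of $\mathcal F$. So it has finite index, and $\mathcal R/\mathfrak p$ is a finite field. Thus $\mathcal R$ is Noetherian of dimension zero with finite residue fields, and hence finite. Translations are units of $\mathcal R$, and we take for $k$ the order of the group of units.
\end{proof}

\begin{lemma}\label{lem:forest}
Let $\mathcal V$ be a finite family of linear subspaces of Euclidean spaces, and let $D\ge1$. There is $C$ with the following property. Consider real variables $y_s$ indexed by a finite rooted forest of depth at most $D$. Impose any number of conditions $(y_{s_1},\dots,y_{s_d})\in V$, where $V\in\mathcal V$ and $s_1,\dots,s_d$ are distinct vertices of one branch. If $y^0$ satisfies each condition up to distance $\rho$, then some $y$ with $\max_s|y_s-y_s^0|\le C\rho$ satisfies all of them.
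\end{lemma}
\begin{proof}
Starting from the leaves, we define for each vertex $s$ a subspace $V_s$ in the variables on the path from the root to $s$. It is the intersection of the conditions whose deepest variable is $s$ and of the projections of the $V_{s'}$, for the children $s'$ of $s$. By induction on the level, all the $V_s$ belong to a finite family that depends only on $\mathcal V$ and $D$. Within a finite family of subspaces, the distance to an intersection is at most a constant times the largest distance to its members. A second induction therefore shows that $y^0$ is within $C\rho$ of every $V_s$.

Now choose $y$ starting from the roots. Suppose that the values on the path to the parent of $s$ lie in the subspace of the parent, within $C\rho$ of $y^0$. They then lie in the projection of $V_s$. Take the point of $V_s$ closest to $y^0$, and correct it by a bounded right inverse of this projection. This extends the chosen values to a point of $V_s$ within $C'\rho$ of $y^0$. The process ends after at most $D$ steps.
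\end{proof}

\end{document}
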